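# Maximal green sequences for all reduced plabic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garver and Musiker constructed a maximal green sequence for every quiver of type 𝔸. These are the quivers of the plabic graphs for the Grassmannian Gr(2,n). We construct a maximal green sequence for the quiver of every reduced plabic graph, for every positroid in every Gr(k,n). Its length is at most min(k,n−k)(k−1)(n−k−1), and a hyperbolic volume argument shows that this bound is optimal up to an absolute constant. We also construct maximal green sequences for the Fock–Goncharov SL_k quiver of every triangulation of an unpunctured surface.

## 1. Introduction

We write MGS for "maximal green sequence".

### Previous results

The main theorem of Garver and Musiker [GM] yields an explicit MGS for every quiver mutation-equivalent to a Dynkin quiver of type 𝔸. The strongest related results I know are the following.

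- Minimal lengths are known in type 𝔸 [CDRSW], and for annuli and punctured disks [GMS].
- Every mutation-finite quiver has an MGS, except those from once-punctured closed surfaces and the class of X₇ [Mi].
- The 𝒬^N quivers have MGSs [GDL]. They include the trees of oriented cycles, which solves a problem from [GM].
- MGSs exist for distinguished seeds of Grassmannians [MS], double Bott–Samelson cells [SW] and CGL extensions [CGL].
- Quivers of reduced plabic graphs have *reddening* sequences [FS]. These are sequences in which red mutations are allowed.
- Fock–Goncharov quivers of admissible surfaces have reddening sequences [GS]. MGSs are known in special cases, such as a single triangle [Ma].

The existence of a reddening sequence is invariant under mutation, but the existence of an MGS is not [Mu]. So an MGS for one seed of Gr(k,n) does not settle the question for the other plabic seeds. Nor does [Mi], because these quivers are mutation-infinite when (k−2)(n−k−2)>4.

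### New results

A reduced plabic graph G has *type (k,n)* if it has n boundary vertices and its face labels have size k. Let Q(G) be its dual quiver on the interior faces. This quiver is empty unless 2≤k≤n−2, which we assume. Put

$$B(k,n)=\min(k,n-k)\,(k-1)(n-k-1).$$

**Theorem A.** *For every reduced plabic graph G of type (k,n), the quiver Q(G) has an MGS of length at most B(k,n).*

The sequence is constructed explicitly in §3. The case k=2 contains all quivers of type 𝔸. In §4 we deduce a criterion stated for plane quivers, which covers every outerplanar quiver whose bounded faces are oriented.

**Theorem B.** *For all k and n, there is a reduced plabic graph of type (k,n), namely that of the rectangles seed, for which every MGS has length at least B(k,n)/135.*

Thus the bound in Theorem A has the correct order, uniformly in k and n. For n=2k, the shortest MGS of the rectangles quiver has length of order N^{3/2}, where N is the number of vertices. I do not claim that the sequences of Theorem A are shortest for each individual quiver.

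**Theorem C.** *Let T be any triangulation, with t triangles, of an oriented marked surface whose marked points all lie on the boundary. For every k≥2, the Fock–Goncharov quiver Q_k(T) has an MGS. More precisely, each MGS of Q_2(T) of length ℓ lifts explicitly to an MGS of Q_k(T) of length*

$$\ell\binom{k+1}{3}+t\binom{k}{3}.$$

For a disk and k=2, these are again the quivers of type 𝔸. To my knowledge, all three theorems are new.

## 2. Standard tools

Write ε_{uv}=#(u→v)−#(v→u) and [x]₊=max(x,0). The c-vectors start as the unit vectors **c**_v=e_v. A vertex is *green* if its c-vector is nonnegative, and *red* if it is nonpositive. Mutation at a green vertex v acts by

$$\mathbf c'_v=-\mathbf c_v,\qquad \mathbf c'_u=\mathbf c_u+[\varepsilon_{uv}]_+\,\mathbf c_v\quad(u\ne v).\tag{1}$$

An MGS is a sequence of mutations at green vertices after which all vertices are red. Sequences are read from left to right. We use four known facts.

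**(F1) Sign coherence** [DWZ]. Every c-vector is nonzero, and is either nonnegative or nonpositive.

**(F2) The final seed** [BDP, Prop. 2.10], [N]. An MGS ends with **c**_v=−e_{σ(v)} for a permutation σ. Any two MGSs end at the same seed, up to relabelling the mutable vertices. This holds with arbitrary frozen vertices attached, if arrows between frozen vertices are ignored.

**(F3) Rotation** [BHIT]. If (v₁,…,v_m) is an MGS of Q with permutation σ, then (v₂,…,v_m,σ⁻¹(v₁)) is an MGS of μ_{v₁}Q with the same permutation.

**(F4) Restriction** [Mu]; see also [K, §4]. Let Q′ be a full subquiver of Q. List the c-vectors mutated along an MGS of Q, and keep those supported on Q′. The result is the list of c-vectors mutated along an MGS of Q′.

## 3. Proof of Theorem A

The plan is to show that every plabic seed of Gr(k,n) lies on some MGS of the rectangles seed, and then to apply (F3) and (F4).

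### 3.1. Plabic tilings

Write [n]={1,…,n} and Sab=S∪{a,b}. Two k-subsets I,J of [n] are *weakly separated* if there are no cyclically ordered a,b,c,d with a,c∈I∖J and b,d∈J∖I.

Let 𝒞 be a collection of pairwise weakly separated k-subsets. Draw I∈𝒞 at the point Σ_{i∈I}(i,−i²). There are two kinds of tiles.

- Let |K|=k−1, and let Kx₁,…,Kx_s, with x₁<…<x_s, be the members of 𝒞 containing K. If s≥3, their convex hull is a *white tile*. Orient its boundary as Kx_s→…→Kx₁→Kx_s.
- Let |L|=k+1, and let L∖x₁,…,L∖x_s, with x₁<…<x_s, be the members of 𝒞 contained in L. If s≥3, their convex hull is a *black tile*. Orient its boundary as L∖x₁→…→L∖x_s→L∖x₁.

The following facts are from [OPS] and [Sc]; see [OS, §§1, 4] for a summary.

**(T1)** The tiles form an embedded polygonal complex, and tiles sharing an edge have opposite colours.

**(T2)** A maximal collection 𝒞 has k(n−k)+1 members. It contains the n cyclic intervals, which we call *frozen*. Its tiles fill the polygon whose boundary edges join consecutive cyclic intervals.

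For maximal 𝒞, the oriented edges form a quiver. Let Q(𝒞) be its full subquiver on the N=(k−1)(n−k−1) nonfrozen members.

**(T3)** Let |S|=k−2, and let a<b<c<d lie outside S. Suppose that a maximal collection contains Sab, Sbc, Scd, Sad and one of Sac, Sbd. Exchanging Sac and Sbd gives another maximal collection and mutates the quiver at that vertex. When Sac is present, its arrows are exactly

$$Sad\to Sac,\quad Sbc\to Sac,\quad Sac\to Sab,\quad Sac\to Scd.$$

We call Sac⇝Sbd a *raising move* and its inverse a *lowering move*.

**(T4)** The face labels of a reduced plabic graph G are weakly separated. Their tiling is dual to G, after removing bivalent vertices and contracting unicoloured edges. Interior faces correspond to vertices surrounded by tiles, and Q(G) is the quiver on those vertices.

The reflection ρ(i)=n+1−i reverses all arrows and exchanges raising and lowering moves. In particular, the global choice of orientation does not affect Theorem A.

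For 0≤r≤k and 0≤q≤n−k, put

$$R(r,q)=[1,k-r]\cup[k-r+q+1,\;k+q].$$

These sets form the *rectangles collection* 𝒞_min. Put 𝒞_max=ρ(𝒞_min).

The nonfrozen members of 𝒞_min are indexed by Λ=[1,k−1]×[1,n−k−1]. The vertex (r,q)∈Λ has arrows

$$\text{from }(r+1,q),\ (r,q+1),\ (r-1,q-1),\qquad \text{to }(r-1,q),\ (r,q-1),\ (r+1,q+1).\tag{2}$$

Here all pairs with rq=0 denote the same vertex [1,k], and opposite arrows cancel.

### 3.2. Short monotone paths

Monotone moves on weakly separated collections go back to Leclerc and Zelevinsky [LZ], and are related to higher Bruhat orders through [Ga]. We need a quantitative statement, which we prove directly.

**Lemma 1.** *If a nonfrozen member of a maximal collection 𝒞 contains n, then 𝒞 admits a lowering move with d=n.*

*Proof.* Call a tile *full* if all its vertices contain n. A white tile is full exactly when n∈K.

A nonfrozen member I containing n is an interior vertex. It is surrounded by at least three tiles, with alternating colours, so at least two of them are white. At most one has K=I∖n. Hence full tiles exist.

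We first find a full tile with no full tile vertically above it, by a standard argument (cf. [GY]). If the open horizontal projections of two tiles overlap, convexity shows that one tile lies above the other throughout the overlap.

Let l(τ)∈ℤ be the smallest abscissa of a tile τ. Call a full tile τ *exposed* if it is the highest full tile on the vertical line of abscissa l(τ)+½. Among the full tiles with smallest l, the highest is exposed. Choose an exposed τ with l(τ) as large as possible.

Suppose some full tile lies above τ. Let m be the least integer such that the vertical line of abscissa m+½ meets τ and a higher full tile. Then m>l(τ). The highest full tile τ′ on this line has l(τ′)=m, by minimality of m. So τ′ is exposed, which contradicts the choice of τ.

We also need one observation about the boundary of the polygon. It follows from (T2).

(∗) If {Kx,Ky} is a boundary edge with x<y and n∈K, then K=[n]∖[x,y].

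Suppose that τ is black, with vertices L∖x₁,…,L∖x_s. Then n∈L and x_s<n. These vertices lie on a convex parabola, so the upper boundary of τ is the single edge {L∖x₁,L∖x_s}. The set K=L∖{x₁,x_s} contains both n and x₂, so this edge is interior by (∗). The white tile above it is full, a contradiction.

Thus τ is white, with vertices Kx₁,…,Kx_s and n∈K. Put (a,b,c)=(x₁,x₂,x₃) and S=K∖n. The vertices lie on a concave parabola, so {Ka,Kb} and {Kb,Kc} are upper edges of τ. Both are interior by (∗), because c∉K and a∉K respectively.

The black tiles above these edges have L=Sabn and L=Sbcn. They are not full, so Sab and Sbc belong to 𝒞. The sets San, Sbn and Scn are vertices of τ. Therefore Sbn⇝Sac is a lowering move. ∎

**Proposition 2.** *Every maximal collection can be taken to 𝒞_min by at most (n−k)N/2 lowering moves, and to 𝒞_max by at most (n−k)N/2 raising moves.*

*Proof.* Apply Lemma 1 as long as possible. Each move decreases the number of nonfrozen members containing n, so there are at most (k−1)(n−k−1) moves. Afterwards, the members containing n are exactly the k frozen sets R(r,n−k) with 1≤r≤k.

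The other k(n−1−k)+1 members form a maximal collection on [n−1], by (T2). Its lowering moves are also lowering moves of the whole collection. Repeat until the ground set is [k+1], where the only maximal collection consists of all k-subsets.

The result is 𝒞_min. The number of moves is at most

$$(k-1)\bigl(1+2+\dots+(n-k-1)\bigr)=(n-k)N/2.$$

The second assertion follows by applying ρ. ∎

### 3.3. Raising moves are green

**Proposition 3.** *Every sequence of raising moves from 𝒞_min to 𝒞_max is an MGS of Q(𝒞_min). At its end, the vertex carrying ρR(r,q) has c-vector −e_{(k−r,n−k−q)}.*

*Proof.* We give a closed formula for all the c-vectors. It uses a Gelfand–Tsetlin type statistic, closely related to the valuations in [RW].

To I={i₁<…<i_k} attach the Young diagram

$$\lambda(I)=\{(r,q):1\le r\le k,\ \ 1\le q\le i_{k+1-r}-(k+1-r)\}.$$

Then λ(R(r,q))=[1,r]×[1,q]. Set e_x=0 for x∉Λ, and define vectors in ℤ^Λ by

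$$\omega(x)=\sum_{j\ge0}e_{x+(j,j)},\qquad P(I)=\sum_{x\in\lambda(I)}\omega(x).$$

For a nonfrozen member v of a maximal collection, put

$$\gamma_v=\sum_u\varepsilon_{uv}P(u),$$

where the sum includes the frozen members. We will show that **c**_v=γ_v along the sequence.

*Step 1: the two ends.* Abbreviate P(R(r,q)) to P(r,q). Inclusion–exclusion gives

$$P(r,q)-P(r-1,q)-P(r,q-1)+P(r-1,q-1)=\omega(r,q).$$

By (2), in 𝒞_min we therefore have

$$\gamma_{R(r,q)}=\omega(r,q)-\omega(r+1,q+1)=e_{(r,q)}.$$

The diagram λ(ρI) is the rotated complement of λ(I) in the k×(n−k) rectangle. Hence

$$P(\rho I)=\text{const}-\sum_{(r,q)\in\lambda(I)}\omega(k+1-r,\;n-k+1-q).$$

The constant does not affect γ, because in-degrees equal out-degrees in (2). Since ρ reverses arrows, in 𝒞_max we get

$$\gamma_{\rho R(r,q)}=\omega(k+1-r,\,n-k+1-q)-\omega(k-r,\,n-k-q)=-e_{(k-r,\,n-k-q)}.$$

*Step 2: two properties of P.* For a<b<c<d outside S, we claim that

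$$P(Sac)+P(Sbd)=P(Sad)+P(Sbc)\ \ge\ P(Sab)+P(Scd),\tag{3}$$

where the inequality is coordinatewise.

Fix a coordinate (r,q)∈Λ. Put m=k+q−r and h(I)=#{i∈I: i>m}. A box (r−j,q−j) with positive coordinates lies in λ(I) exactly when r−j≤h(I). Counting these boxes for j≥0 gives

$$P(I)_{(r,q)}=\min(r,h(I))-\max(0,r-q).$$

For every position of m relative to a,b,c,d, the unordered pairs {h(Sac),h(Sbd)} and {h(Sad),h(Sbc)} agree. This proves the equality in (3).

The pair {h(Sab),h(Scd)} also agrees with them, unless b≤m<c. In that case, with s=h(S), it is {s,s+2}, while the other two pairs are {s+1,s+1}. The inequality now follows from the concavity of min(r,·).

*Step 3: induction.* Suppose **c**=γ holds before a raising move at v=Sac. Put

$$P_{\rm in}=P(Sad)+P(Sbc),\qquad P_{\rm out}=P(Sab)+P(Scd).$$

By (T3) and (3), **c**_v=P_in−P_out≥0. So v is green.

After the move, γ′_v=−γ_v. For a nonfrozen u≠v, the mutation rule for quivers gives

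$$\gamma'_u=\gamma_u-\varepsilon_{vu}\bigl(P(Sac)+P(Sbd)\bigr)+[\varepsilon_{vu}]_+P_{\rm in}-[\varepsilon_{uv}]_+P_{\rm out}.$$

By the equality in (3), this is γ_u+[ε_{uv}]₊γ_v. So γ obeys rule (1), and **c**=γ persists.

By Step 1, the equality **c**=γ holds initially, and all vertices are red at the end. ∎

### 3.4. The construction

Let 𝒞 be a maximal collection. Proposition 2 gives a path of raising moves

$$\mathcal C_{\min}\xrightarrow{\ u_1,\dots,u_s\ }\mathcal C\xrightarrow{\ v_1,\dots,v_t\ }\mathcal C_{\max},\qquad s+t\le(n-k)N.$$

Vertices keep their names in Λ along this path. By Proposition 3, the path is an MGS. Its permutation is explicit: σ⁻¹(r,q) is the vertex that finally carries ρR(k−r,n−k−q).

Applying (F3) s times shows that

$$\bigl(v_1,\dots,v_t,\ \sigma^{-1}(u_1),\dots,\sigma^{-1}(u_s)\bigr)\tag{4}$$

is an MGS of Q(𝒞), with the same permutation σ.

Complementation reverses all arrows, as ρ does. So I↦ρ([n]∖I) preserves the quiver while exchanging k and n−k. Using the better of the two descriptions gives length at most B(k,n).

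Now let G be any reduced plabic graph of type (k,n). Extend its collection ℱ of face labels to a maximal collection 𝒞. We check that Q(G) is a full subquiver of Q(𝒞).

Each tile of ℱ lies in the tile of 𝒞 with the same K or L. Let I label an interior face of G, so that I is surrounded by tiles of ℱ. The enlarged tiles still have I as a vertex and have disjoint interiors. They therefore have the same angles at I as before, and there are no further tiles at I. No three vertices of a tile are collinear, so the arrows at I are unchanged.

Thus Q(G) is a full subquiver of Q(𝒞). Restricting (4) by (F4) proves Theorem A. ∎

**Example.** Take k=2, n=6 and the nonfrozen sets x=15, y=13, z=35. The quiver is the cycle x→y→z→x. One lowering move, 35⇝14, reaches 𝒞_min. The raising moves 15⇝36, 13⇝26, 35⇝46 reach 𝒞_max. Here z=(1,2)∈Λ and ρR(1,2)=36, so σ⁻¹(z)=x. Formula (4) gives the MGS (x,y,z,x).

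## 4. A criterion for plane quivers

Let Q be a connected quiver embedded in the plane, with every bounded face bounded by an oriented cycle. Define its dual graph G₀ as follows.

- There is a vertex for each bounded face.
- There is a leaf for each side of an arrow that faces the unbounded region.
- There is an edge across each arrow. Its end on the left of the arrow is white, and its other end is black.

A *zigzag* is a maximal path in G₀ that turns maximally left at white vertices and maximally right at black vertices, stopping at leaves. Call Q *consistent* if no zigzag is closed, no zigzag uses an edge twice, and no two zigzags pass through two common edges in the same order.

**Corollary 4.** *Every consistent plane quiver has an MGS. In particular, every outerplanar quiver whose bounded faces are oriented cycles has an MGS.*

The second statement contains both the type 𝔸 quivers of [GM] and the trees of oriented cycles treated in [GDL]. It also allows cycles to be glued along arrows.

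*Proof.* We may assume that Q has an arrow. Join the leaves of G₀ in cyclic order by a cycle, which we call the *collar*. Between consecutive leaves, insert four vertices coloured white, black, white, black in clockwise order. Join each inserted vertex by a leg to the boundary of a surrounding disk. The resulting plabic graph G has Q(G)=Q.

Trips of G follow the same turning rule as zigzags. By [P, Theorem 13.2], G is reduced provided that its trips satisfy the three consistency conditions and no trip returns to its starting point.

A trip moving clockwise along the collar exits at the next inserted white vertex, unless it first turns into G₀. The same holds counterclockwise with black vertices. So there are three kinds of trips:

1. trips with two collar edges, joining inserted vertices of the same colour in one group of four;
2. trips with three collar edges, passing a former leaf without entering G₀;
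3. zigzags of G₀, extended along the collar at both ends.

None of these is closed. Every leg is used once by a trip of the first kind, so no trip returns to its starting point. A leg is the first edge of one trip and the last edge of another, so it cannot belong to a pair of edges passed in the same order.

Every collar edge is used by a trip of the first or second kind. Along the collar edges of such a trip, the opposite trips are distinct from it and from each other. For the second kind, this uses that the zigzags starting and ending at a given leaf are different. Hence collar edges cause no violation of consistency. Edges of G₀ cause none by hypothesis. So G is reduced, and Theorem A applies.

If all vertices of Q lie on the unbounded face, then G₀ is a forest. Its zigzags are simple paths. Two of them share at most one segment of edges, which they traverse in opposite directions. So Q is consistent. Disconnected quivers are treated one component at a time. ∎

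## 5. Proof of Theorem B

Bounding the number of flips by hyperbolic volume is an idea of Sleator, Tarjan and Thurston [STT]. We apply it to mutations.

Let D be the Bloch–Wigner dilogarithm. We use the following standard properties [Z].

- D is continuous on ℂ∪{∞} and vanishes on ℝ.
- D(1/(1−z))=D(z).
- max|D|=1.0149… and D(i)=0.9159….
- The function θ↦D(e^{iθ}) is concave on [0,π].
- dD(z)=η(z,1−z), where η(f,g)=log|f| d arg g−log|g| d arg f.

The pairing η is antisymmetric, and it turns products in either argument into sums.

### 5.1. All MGSs have the same volume

Attach a variable x_u to each vertex of a quiver, frozen vertices included. For a mutation at v, put

$$M_-=\prod_{u\to v}x_u,\qquad M_+=\prod_{v\to u}x_u,\qquad y=M_+/M_-.$$

The exchange relation is x_v x′_v=M₋(1+y). The *volume* of a mutation sequence is the sum of D(−y) over its steps, regarded as a function of the initial variables.

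The next lemma is a form of the cluster dilogarithm identities. The computation with η is due to Fock and Goncharov [FG2].

**Lemma 5.** *Two MGSs have equal volumes V and V′ on the set U where all cluster variables occurring in them are nonzero.*

*Proof.* For this proof, keep the arrows between frozen vertices when mutating. To a seed attach the form Ω=Σ_{u→w}η(x_u,x_w). A mutation changes Ω by

$$-\eta(x_vx'_v,\,y)+\eta(M_-,M_+)=\eta(y,1+y)=dD(-y).$$

By (F2), the two final seeds differ only in arrows between frozen vertices. Hence

$$d(V-V')=\sum_{u,w\text{ frozen}}m_{uw}\log|x_u|\,d\arg x_w$$

for some constants m_{uw}.

By the Laurent phenomenon, U is the complement of a hypersurface in a complex torus, so it is connected. For a generic point of U, the circle obtained by rotating only x_w stays in U. Integrating the exact form above around this circle gives Σ_u m_{uw} log|x_u|=0. Hence every m_{uw} is zero, and V−V′ is constant. Both volumes vanish at positive real points, so V=V′. ∎

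### 5.2. An MGS whose volume we can compute

For j,r≥0 with j+r≤k, and for 0≤q≤n−k, put

$$X_j(r,q)=[1,k-j-r]\cup[k-j-r+q+1,\;k-j+q]\cup[n-j+1,n].$$

Then X₀(r,q)=R(r,q). The set X_j(r,q) is frozen if r∈{0,k} or q∈{0,n−k}.

Replace X_j(r,q) by X_{j+1}(r,q), using three nested loops. The outer loop is j=0,…,k−2, the middle loop is r=1,…,k−1−j, and the inner loop is q=n−k−1,…,1.

Each replacement has the form Sac⇝Sbd, with

$$(a,b,c,d)=(k-j-r,\ \ k-j-r+q,\ \ k-j+q,\ \ n-j).\tag{5}$$

The four sets required for this raising move are

$$Sab=X_j(r,q-1),\qquad Sbc=X_j(r+1,q),$$

$$Scd=X_{j+1}(r,q+1),\qquad Sad=X_{j+1}(r-1,q).$$

By the order of the loops, all four are present at that moment. The final sets are X_{k−r}(r,q)=ρR(r,n−k−q). So this is an MGS of Q(𝒞_min), by Proposition 3.

For distinct z₁,…,z_n∈ℂ, set x_I=∏(z_{i′}−z_i), where the product is over all i<i′ in I. These Vandermonde determinants are Plücker coordinates. They therefore satisfy the exchange relations along our sequence, which are three-term Plücker relations. The move (5) has

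$$y=\frac{(z_b-z_a)(z_d-z_c)}{(z_d-z_a)(z_c-z_b)}.$$

Let ℓ be the length of an arbitrary MGS of Q(𝒞_min). Lemma 5 and the density of U give

$$\Bigl|\sum_{\text{moves (5)}}D(-y)\Bigr|\le \ell\cdot\max|D|.\tag{6}$$

By continuity, (6) holds for every choice of the z_i for which the denominators are nonzero.

### 5.3. Choosing the points

First suppose that n−3k+3>0. Take

$$z_m=\begin{cases}\delta m,& m\le k-1,\\ e^{i\pi m/k},& k\le m\le n-k+1,\\ m/\delta,& m\ge n-k+2,\end{cases}$$

and let δ→0⁺. In (5), the index a always lies in the first range, d always lies in the last range, and c−b=r. There are three cases.

- If b and c lie in different ranges, then y→0.
- If both lie in the first range, or both in the last, then y has a real limit.
- If both lie in the middle range, then −y→1/(1−z_c/z_b), so D(−y)→D(e^{iπr/k}).

Only the third case contributes to the limit of (6). For fixed r, there are k−r choices of j. For each of them, every b∈[k,n−k+1−r] occurs, and this gives at least n−3k+3 values of b.

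Concavity gives D(e^{iπr/k})≥2D(i)·min(r,k−r)/k. Also, by the symmetry r↔k−r,

$$\sum_{r=1}^{k-1}(k-r)\min(r,k-r)=\frac k2\Bigl\lfloor\frac{k^2}{4}\Bigr\rfloor.$$

So (6) yields

$$\ell\ \ge\ \frac{D(i)}{\max|D|}\,(n-3k+3)\Bigl\lfloor \frac{k^2}{4}\Bigr\rfloor\ \ge\ \frac{k^2(n-3k+3)}{5}.\tag{7}$$

The last step uses D(i)/max|D|>0.9 and ⌊k²/4⌋≥2k²/9.

For general k and n, put p=k−1 and q=n−k−1. The pattern (2) is symmetric under transposition, so we may assume p≤q. Let p′=⌈p/3⌉. The full subquiver on [1,p′]×[1,q] is the rectangles quiver for k′=p′+1 and n′=p′+q+2. These parameters satisfy

$$n'-3k'+3=q-2p'+2\ge q/3,\qquad k'^2\ge p(p+1)/9.$$

By (F4) and (7), ℓ≥p(p+1)q/135=B(k,n)/135. This proves Theorem B. ∎

## 6. Proof of Theorem C

### 6.1. The quiver and its flips

Write e_{ij}=e_i+e_j for sums of barycentric unit vectors. In each triangle of T, number the corners 1,2,3 according to the orientation of the surface. Place a vertex at each point of ℤ³_{≥0} with coordinate sum k, except at the corners. For each z∈ℤ³_{≥0} with sum k−2, draw the cycle

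$$z+e_{12}\to z+e_{23}\to z+e_{13}\to z+e_{12}.$$

Glue along the arcs of T and delete the vertices on the boundary of the surface. The result is Q_k(T). It has k−1 *arc vertices* on each arc, and *face vertices* inside the triangles.

The quiver Q_2(T) is the usual quiver of the triangulation. It has an MGS [ACCERV], [Mi]. As there are no punctures, all its mutations are ordinary flips.

We recall how a flip is realised on Q_k(T) [FG1, §10]. Consider a quadrilateral 1234 with diagonal 13. Label its quiver vertices by the points x∈ℤ⁴_{≥0} with sum k and x₂x₄=0, other than the corners.

Run through all z∈ℤ⁴_{≥0} with sum k−2, in order of increasing z₂+z₄. For each z, mutate the vertex labelled z+e₁₃ and relabel it z+e₂₄. At that moment the vertex has exactly four arrows:

- incoming arrows from z+e₂₃ and z+e₁₄;
- outgoing arrows to z+e₁₂ and z+e₃₄.

These $\binom{k+1}{3}$ mutations produce the quiver of the flipped triangulation.

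On an unpunctured surface, only opposite sides of the quadrilateral can be identified. This never identifies an incoming neighbour with an outgoing one. So the description remains valid, with contributions to identified vertices added.

### 6.2. Lifting green flips

Let φ be the linear map that sends the unit vector of an arc vertex of Q_k(T) to the unit vector of its arc in Q_2(T), and sends the unit vectors of face vertices to 0.

Lift an MGS of Q_2(T) one flip at a time. We prove that all lifted mutations are green, and that after each flip the following hold.

**(a)** If v lies on an arc α of the current triangulation, then φ(**c**_v)=**c**_α.

**(b)** The c-vectors of the current face vertices are the unit vectors of the original face vertices, in some order.

Both statements hold initially. Consider the flip of a green arc α=13.

Fix s∈[1,k−1]. In the slice x₁+x₂=s, use the coordinates (i,j)=(x₂,x₄)∈[0,s]×[0,k−s]. The labels mutated in this slice are those with i<s and j<k−s. The label (i,j) is replaced by (i+1,j+1), and its incoming neighbours are (i+1,j) and (i,j+1). All of these lie in the same slice. So, as long as rule (1) applies, the slices can be treated separately.

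Let **d** be the c-vector at (0,0) before the flip. It is nonnegative by (a) and (F1). Let **f**_i and **g**_j be the c-vectors of the face vertices (i,0) and (0,j), where 0<i<s and 0<j<k−s. They are unit vectors by (b).

We claim that the c-vector of the label (i,j), at the moment it is mutated, is

$$C(i,j)=\mathbf d+\mathbf f_1+\dots+\mathbf f_i+\mathbf g_1+\dots+\mathbf g_j.$$

This follows by induction on i+j. The vectors C(i,j) are nonnegative, so all earlier mutations are green. Rule (1) then gives the recurrences

$$C(i,0)=\mathbf f_i+C(i-1,0),\qquad C(0,j)=\mathbf g_j+C(0,j-1),$$

$$C(i,j)=-C(i-1,j-1)+C(i-1,j)+C(i,j-1)\qquad(i,j\ge1),$$

and the claimed formula solves them.

The same rule gives the c-vectors after the flip.

- The new face vertex (s,j), for 0<j<k−s, has c-vector −C(s−1,j−1)+C(s−1,j)=**g**_j.
- Likewise, the new face vertex (i,k−s), for 0<i<s, has c-vector **f**_i.
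- The vertex (s,k−s) on the new diagonal has c-vector −C(s−1,k−s−1).
- The vertex (s,0) on side 23 gains C(s−1,0), and the vertex (0,k−s) on side 14 gains C(0,k−s−1).
- The vertices on sides 12 and 34 gain nothing.

This proves (b). Since φ(C(i,j))=**c**_α, applying φ to the last three items gives exactly rule (1) for Q_2. This proves (a).

### 6.3. Finishing inside the triangles

After the last flip, every arc vertex v has φ(**c**_v) nonzero and nonpositive. The full subquiver on the face vertices is a disjoint union of t copies of the quiver of a single triangle. Each copy has an MGS of length $\binom k3$ [Ma, Prop. 10]; see also [GS]. Apply these t sequences.

By (b) and (1), the c-vectors of the face vertices evolve exactly as they do in that full subquiver, up to renaming the unit vectors. So all these mutations are green, and all face vertices end red.

These mutations change the c-vectors of arc vertices only by elements of ker φ. By (F1), the arc vertices therefore remain red. The whole sequence is an MGS of the stated length, which proves Theorem C. ∎
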